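\documentclass{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ground}{\mathsf{E}}
\newcommand{\rows}{\mathsf{R}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\product}{\triangle_{d-1}\times\triangle_{n-1}}

\title{Oriented Matroids from Triangulations,\\ Two Cells at a Time}
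\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Celaya, Loho and Yuen that a triangulation of a product of two simplices, together with a sign matrix, defines an oriented matroid.
The matchings in any one Grassmann--Pl\"ucker relation fit into two cells of the triangulation, and a hyperplane separating these cells supplies a real matrix that realizes the relation.
Neither matroid subdivisions nor the reduction to $3$-term relations is needed.
Over a hyperfield with the inflation property the same argument produces a strong matroid, which answers a question of these authors.
\end{abstract}

\section{Introduction}

\subsection{Chirotopes and Matching Fields}

The signs of the maximal minors of a real $d\times n$ matrix are constrained by the Grassmann--Pl\"ucker identities, because real numbers with sum zero either all vanish or take both signs.
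A \emph{chirotope} is a system of signs that obeys these constraints, whether or not it comes from a matrix.
Chirotopes are one of the standard ways to describe an \emph{oriented matroid} \cite{BLSWZ}.

The terms of the minor on a column set $\sigma$ correspond to the perfect matchings between the rows and $\sigma$.
A \emph{matching field}, in the sense of Sturmfels and Zelevinsky \cite{SZ}, chooses one such matching $M_\sigma$ for each $\sigma$.
It is \emph{coherent} if a single weighting of the edges makes every $M_\sigma$ the unique optimal choice.
In that case the chosen terms dominate the minors of a suitable real matrix, so their signs form a chirotope.
This observation goes back to \cite{SZ}; see \cite{ACGG} for recent work on counting the chirotopes that arise.

Every triangulation of $\product$ also determines a matching field, called \emph{polyhedral}, which need not be coherent.
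Celaya, Loho and Yuen proved that one still obtains a chirotope.

\begin{maintheorem}[Theorem~\ref{thm:main}; {\cite[Theorem~A]{CLY}}]\label{thm:A}
For every polyhedral matching field $(M_\sigma)$ and every $A\in\{+,-\}^{d\times n}$, the signs
\[
\chi(\sigma)=\sign(M_\sigma)\prod_{e\in M_\sigma}A_e
\]
form the chirotope of a uniform oriented matroid.
\end{maintheorem}

Ringel's non-realizable oriented matroid arises in this way \cite[\S4.2]{CLY}, so in general no one matrix accounts for all these signs.
Our point is that the axioms can be checked one relation at a time, with a different matrix for each relation.

\subsection{Cells of a Triangulation, Singly and in Pairs}

The proof in \cite{CLY} realizes the part of $\chi$ that lies in a single cell by a real matrix, and then glues these pieces.
The gluing has three ingredients.
The first is the theorem that the triangulation induces a subdivision of the hypersimplex into transversal matroid polytopes \cite{FR,HJS,Kapranov,Rincon}.
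The second is the characterization of chirotopes by $3$-term relations \cite[Theorem~3.6.2]{BLSWZ}.
The third is a local-to-global theorem \cite[Theorem~3.9]{CLY}, proved by examining how a matroid subdivision meets the octahedra, pyramids and squares that carry those relations.
The sequel \cite{CLYpatch} builds a topological representation of the oriented matroid and takes Theorem~\ref{thm:A} as an input.
We know of no other proof.

We use none of the three ingredients.
A Grassmann--Pl\"ucker relation involves $d$-sets of two kinds, those containing a fixed $(d-1)$-set and those contained in a fixed $(d+1)$-set.
By Hall's theorem, the matchings of either kind lie in a single cell (Lemma~\ref{lem:one}).
The two cells are separated by a linear form $h$, and $|h|$, increased on the edges outside both cells, is a weighting for which all of these matchings are optimal (Lemma~\ref{lem:two}).
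The argument from the coherent case then verifies the relation.

Several of the steps have precedents.
Lemma~\ref{lem:one} extends the barycentre argument that Loho and Smith use for a single $d$-set \cite[Proposition~2.5]{LS}.
Trees containing the matchings of either kind appear in \cite[\S3.5]{CLY}.
There they are obtained from the linkage property and from \cite[Theorem~12.9]{Postnikov}, and they describe circuits and cocircuits once Theorem~\ref{thm:A} is known.
The existence of $h$ is the separation lemma familiar from toric geometry \cite[\S1.2]{Fulton}; a graph-theoretic counterpart is \cite[Lemma~12.6]{Postnikov}.
What we add is the use of $|h|$ to realize two cells at once, which makes gluing unnecessary.
Both lemmas are proved below from the definition of a triangulation.

\subsection{Strong Matroids over Hyperfields}

Baker and Bowler \cite{BB} define \emph{weak} and \emph{strong} matroids over a hyperfield, according to whether the $3$-term relations or all Grassmann--Pl\"ucker relations are imposed.
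The two notions differ in general.
For hyperfields with the \emph{inflation property} \cite{Anderson,Massouros}, the construction above is known to give a weak matroid \cite[Theorem~5.8]{CLY}, and \cite[Question~6.3]{CLY} asks whether it gives a strong one.
Our proof treats relations of every length alike, so it settles this as well.

\begin{maintheorem}[Theorem~\ref{thm:hyper}]\label{thm:B}
If the entries of $A$ in Theorem~\ref{thm:A} are instead non-zero elements of a hyperfield $\HH$ with the inflation property, then $\chi$ is a strong matroid over $\HH$.
\end{maintheorem}

\subsection{Organization of the Paper}

Section~\ref{sec:background} fixes the definitions.
Section~\ref{sec:main} contains the entire proof of Theorem~\ref{thm:A}, followed by an example.
Theorem~\ref{thm:B} is deduced in Section~\ref{sec:hyper}, and Section~\ref{sec:conclusion} raises a question.
Statement numbers in \cite{CLY} refer to the arXiv version.

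\section{Background}\label{sec:background}

Let $\rows=[d]$ and $\ground=[n]$, where $1\le d\le n$.
The letters $\sigma$ and $\tau$ always denote $d$-subsets of $\ground$.
We write $\ee_i$ for a unit vector and $\ee_J$ for the indicator vector of a set $J$, and we identify the signs $+,-,0$ with $1,-1,0$.

\subsection{Chirotopes}

\begin{definition}
A non-zero alternating map $\chi\colon\ground^d\to\{+,-,0\}$ is a \emph{chirotope} if it satisfies the following \emph{Grassmann--Pl\"ucker (GP) relation} for all $x_1,\dots,x_{d-1}$ and $y_1,\dots,y_{d+1}$ in $\ground$: unless the terms
\begin{equation}\label{eq:terms}
(-1)^k\,\chi(x_1,\dots,x_{d-1},y_k)\,\chi(y_1,\dots,\widehat{y_k},\dots,y_{d+1}),\qquad 1\le k\le d+1,
\end{equation}
all vanish, both $+$ and $-$ occur among them.
The oriented matroid of $\chi$ is \emph{uniform} if $\chi$ vanishes only on tuples with a repeated entry.
\end{definition}

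A map defined on $d$-subsets is regarded as an alternating map on $\ground^d$, by listing each subset in increasing order and giving the value $0$ to tuples with a repeated entry.

For a $d\times n$ matrix $B$ over a commutative ring, let $[j_1,\dots,j_d]_B$ be the determinant of the columns $j_1,\dots,j_d$.
The classical \emph{GP identity}, which follows from Cramer's rule, reads
\begin{equation}\label{eq:identity}
\sum_{k=1}^{d+1}(-1)^k\,[x_1,\dots,x_{d-1},y_k]_B\,[y_1,\dots,\widehat{y_k},\dots,y_{d+1}]_B=0 .
\end{equation}

\subsection{Matchings and Weights}

We view subsets of $\rows\times\ground$ as bipartite graphs on $\rows\sqcup\ground$.
A \emph{$\sigma$-matching} is a perfect matching $M$ between $\rows$ and $\sigma$.
Since both sets are ordered, $M$ is a permutation and has a sign, denoted $\sign(M)$.
A \emph{matching field} consists of one $\sigma$-matching $M_\sigma$ for every $\sigma$.

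Hall's theorem \cite{Hall} says that a graph $T$ contains a $\sigma$-matching if $|N_T(J)|\ge|J|$ for all $J\subseteq\sigma$, where $N_T(J)\subseteq\rows$ is the set of neighbours of $J$ in $T$.

Given a \emph{weight matrix} $w\in\RR^{\rows\times\ground}$, put $w(M)=\sum_{e\in M}w_e$.
We say that $w$ \emph{selects} the $\sigma$-matching $M$ if $w(M)<w(M')$ for every other $\sigma$-matching $M'$ in $\rows\times\ground$.
Thus a matching field is coherent when one weight matrix selects all its matchings.

\subsection{Triangulations and their Matching Fields}

The vertices of $\product\subset\RR^d\times\RR^n$ are the points $v_e=(\ee_i,\ee_j)$, one for each edge $e=(i,j)\in\rows\times\ground$.
Every $\sigma$-matching $M$ satisfies
\begin{equation}\label{eq:sum}
\sum_{e\in M}v_e=(\ee_\rows,\ee_\sigma).
\end{equation}
For a graph $T$, let $\triangle_T=\conv\{v_e : e\in T\}$.
We record a \emph{triangulation} of $\product$ by the graphs $T$ of its maximal simplices $\triangle_T$, and call these graphs its \emph{cells}.
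We use only the defining properties:
\begin{enumerate}
\item[(T1)] for each cell $T$, the points $v_e$ with $e\in T$ are affinely independent;
\item[(T2)] the simplices $\triangle_T$ cover $\product$;
\item[(T3)] any two of them meet in a common face, that is, $\triangle_S\cap\triangle_T=\triangle_{S\cap T}$.
\end{enumerate}

\begin{definition}
In the \emph{polyhedral matching field} of a triangulation, $M_\sigma$ is the unique $\sigma$-matching that is contained in some cell.
\end{definition}

Existence and uniqueness of $M_\sigma$ are known \cite{LS,OY}.
They also follow from the two lemmas below, which do not assume them.
From now on the triangulation is fixed.

\section{Polyhedral Matching Fields Are Coherent\\ on Each Relation}\label{sec:main}

\subsection{Weight Matrices from Triangulations}

The first lemma comes from the covering property (T2).

\begin{lemma}\label{lem:one}
Let $\Sigma$ be a family of $d$-subsets of $\ground$ with $|\sigma\setminus\tau|\le1$ for all $\sigma,\tau\in\Sigma$.
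Then there is a cell that contains a $\sigma$-matching for every $\sigma\in\Sigma$.
\end{lemma}

\begin{proof}
We may assume $\Sigma\neq\emptyset$.
Let $q$ be the average of the vectors $\ee_\tau$ for $\tau\in\Sigma$, and choose a cell $T$ with $\frac1d(\ee_\rows,q)\in\triangle_T$.
This means that the edges of $T$ carry non-negative numbers that add up to $1$ at each $i\in\rows$ and to $q_j$ at each $j\in\ground$.
Let $J\subseteq\sigma\in\Sigma$.
Every edge of $T$ that meets $J$ also meets $N_T(J)$, so
\[
|N_T(J)|\ \ge\ \sum_{j\in J}q_j\ =\ \frac1{|\Sigma|}\sum_{\tau\in\Sigma}|J\cap\tau|\ >\ |J|-1 .
\]
The last step holds because $|J\cap\tau|\ge|J|-1$ for all $\tau\in\Sigma$, strictly so for $\tau=\sigma$.
Hence $|N_T(J)|\ge|J|$, and Hall's theorem applies.
\end{proof}

The second comes from the intersection property (T3).

\begin{lemma}\label{lem:two}
For any cells $S$ and $T$ there is a weight matrix that selects, for all $\sigma$, every $\sigma$-matching contained in $S$ and every $\sigma$-matching contained in $T$.
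\end{lemma}

\begin{proof}
There is a linear form $h$ on $\RR^d\times\RR^n$ with
\[
h(v_e)>0\ \text{ on } S\setminus T,\qquad h(v_e)=0\ \text{ on } S\cap T,\qquad h(v_e)<0\ \text{ on } T\setminus S .
\]
We recall the standard reason.
If $S=T$, take $h=0$.
Otherwise let $L$ be the linear span of $\{v_e: e\in S\cap T\}$, and let $C$ be the convex hull of $\{v_e: e\in S\setminus T\}\cup\{-v_e: e\in T\setminus S\}$.
A point of $C\cap L$ would give an equation $\sum_{e\in S}\lambda_ev_e=\sum_{e\in T}\mu_ev_e$ with non-negative coefficients, one of which is positive on an edge outside $S\cap T$.
Adding coordinates shows $\sum\lambda_e=\sum\mu_e$, so after scaling we would have a point of $\triangle_S\cap\triangle_T$.
By (T1) it would lie outside $\triangle_{S\cap T}$, contrary to (T3).
So the polytope $C$ misses the subspace $L$, and some $h$ is zero on $L$ and positive on $C$.

Now put
\[
w_e=\begin{cases}|h(v_e)| & \text{if } e\in S\cup T,\\ |h(v_e)|+1 & \text{otherwise.}\end{cases}
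\]
Then $w_e\ge h(v_e)$, with equality exactly when $e\in S$.
By \eqref{eq:sum}, every $\sigma$-matching $M$ therefore has $w(M)\ge h(\ee_\rows,\ee_\sigma)$, with equality exactly when $M\subseteq S$.
By \eqref{eq:sum} and (T1), at most one $\sigma$-matching lies in $S$.
So if there is one, $w$ selects it.
The same argument with $-h$ in place of $h$ applies to $T$.
\end{proof}

Lemma~\ref{lem:one} with $\Sigma=\{\sigma\}$ shows that $M_\sigma$ exists.
Lemma~\ref{lem:two} shows that it is unique, since a weight matrix cannot select two different $\sigma$-matchings.

\begin{corollary}\label{cor:local}
Let $X,Y\subseteq\ground$ with $|X|=d-1$ and $|Y|\le d+1$.
Then one weight matrix selects $M_\sigma$ for all $\sigma\supseteq X$ and for all $\sigma\subseteq Y$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:one} gives a cell $S$ for the family $\{\sigma:\sigma\supseteq X\}$ and a cell $T$ for the family $\{\sigma:\sigma\subseteq Y\}$.
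Apply Lemma~\ref{lem:two} to $S$ and $T$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

We prove the theorem in the slightly more general form of \cite[Theorem~3.7]{CLY}, where $A$ may vanish on edges that the matching field does not use.

\begin{theorem}\label{thm:main}
Let $(M_\sigma)$ be a polyhedral matching field, and let $A\in\{+,-,0\}^{\rows\times\ground}$ be non-zero on every edge of every $M_\sigma$.
Then
\begin{equation}\label{eq:chi}
\chi(\sigma)=\sign(M_\sigma)\prod_{e\in M_\sigma}A_e
\end{equation}
defines the chirotope of a uniform oriented matroid.
\end{theorem}

\begin{proof}
The map $\chi$ is alternating and $\chi(\sigma)\ne0$ for all $\sigma$, so only the GP relations need checking.
Fix $x_1,\dots,x_{d-1},y_1,\dots,y_{d+1}$.
We may assume that the $x_i$ are distinct, since otherwise all terms \eqref{eq:terms} vanish.
Take $w$ from Corollary~\ref{cor:local} for $X=\{x_1,\dots,x_{d-1}\}$ and $Y=\{y_1,\dots,y_{d+1}\}$, and let $B$ be the real matrix with entries $B_e=A_e\,t^{w_e}$, where $t>0$.
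If $\sigma\supseteq X$ or $\sigma\subseteq Y$, then the Leibniz formula gives
\[
[\sigma]_B=t^{w(M_\sigma)}\bigl(\chi(\sigma)+o(1)\bigr)\qquad\text{as } t\to0 .
\]
On a tuple with a repeated entry, both $\chi$ and the determinant are zero.
Hence, for small $t$, the terms \eqref{eq:terms} are exactly the signs of the summands in \eqref{eq:identity}.
These summands add up to zero, so they all vanish or take both signs.
\end{proof}

The next example shows that a relation can be invisible in every single cell.

\begin{example}
The cells of the staircase triangulation of $\triangle_2\times\triangle_5$ are the monotone lattice paths from $(1,1)$ to $(3,6)$ \cite[\S6.2]{DRS}.
Here $M_\sigma$ joins $i$ to the $i$th smallest element of $\sigma$.
Write $ij$ for the edge $(i,j)$, and take $X=\{1,2\}$ and $Y=\{3,4,5,6\}$, listed in increasing order.
In each term of the relation, the first matching uses $22$ and the second uses $13$ or $14$.
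No cell contains both matchings, so restricting $\chi$ to any one cell makes all four terms zero.

Two cells do contain all eight matchings:
\[
S=\{11,21,22,32,33,34,35,36\},\qquad T=\{11,12,13,14,24,25,35,36\}.
\]
They are separated by the form $h$ with coefficients $(0,2,4)$ on $\RR^3$ and $(0,-1,-1,-3,-4,-4)$ on $\RR^6$, which gives
\[
w=\begin{pmatrix}0&1&1&3&5&5\\ 2&1&2&1&2&3\\ 5&3&3&1&0&0\end{pmatrix}.
\]
If all entries of $A$ are $+$, the four summands of \eqref{eq:identity} have lowest terms $-t^9$, $t^5$, $-t^3$ and $t^3$.
\end{example}

\begin{remark}
The non-uniform version in \cite[Remark~3.11]{CLY} has the same proof.
There one triangulates a subpolytope $\triangle_G$, where $G$ contains a $\sigma$-matching for at least one $\sigma$, and sets $\chi(\sigma)=0$ whenever $G$ contains none.
Apply Lemma~\ref{lem:one} only to sets that are matched in $G$, so that $\frac1d(\ee_\rows,q)$ lies in $\triangle_G$ by \eqref{eq:sum}.
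Put $B_e=0$ for $e\notin G$, so that the remaining minors of $B$ vanish along with $\chi$.
\end{remark}

\section{Extension to Strong Matroids over Hyperfields}\label{sec:hyper}

\subsection{Hyperfields and the Inflation Property}

We refer to \cite{BB} for the axioms of a \emph{hyperfield} $\HH$ and list the facts we use.
The non-zero elements form an abelian group under multiplication.
The sum $a\boxplus b$ is a non-empty subset of $\HH$; this operation is commutative and associative, and multiplication distributes over it.
There is an element $-1$ with $(-1)^2=1$, and $-a=(-1)a$ satisfies $0\in a\boxplus(-a)$.

\begin{definition}
A non-zero alternating map $\chi\colon\ground^d\to\HH$ is a \emph{strong matroid} over $\HH$ if the $\boxplus$-sum of the terms \eqref{eq:terms} always contains $0$.
The hyperfield has the \emph{inflation property} if $1\boxplus(-1)=\HH$.
\end{definition}

\subsection{Proof of Theorem~\ref{thm:B}}

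\begin{theorem}\label{thm:hyper}
Let $(M_\sigma)$ be a polyhedral matching field, let $\HH$ have the inflation property, and let $A\in\HH^{\rows\times\ground}$ be non-zero on every edge of every $M_\sigma$.
Then \eqref{eq:chi} defines a strong matroid over $\HH$.
\end{theorem}

The reason is that two terms of each relation cancel before any values are substituted.
Let $Z=(z_e)$ be a $d\times n$ matrix of indeterminates over $\ZZ$.
Fix a GP relation, and let $g_1,\dots,g_{d+1}$ be its terms \eqref{eq:terms} when $Z$ takes the place of $A$ in \eqref{eq:chi}.
Each $g_k$ is zero or a monomial with coefficient $\pm1$.

\begin{proposition}\label{prop:cancel}
Either all $g_k$ vanish, or $g_l=-g_k\neq0$ for some $k\ne l$.
\end{proposition}

\begin{proof}
Suppose that not all $g_k$ vanish.
Choose $w$ as in the proof of Theorem~\ref{thm:main}, and give $z_e$ the degree $w_e$.
Let $G_k$ be the $k$th summand of \eqref{eq:identity} for $B=Z$.
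If $g_k=0$, then a column is repeated in one of the two determinants, and $G_k=0$.
Otherwise $g_k$ is the only term of lowest degree in $G_k$.
Take a non-zero $g_k$ of least degree.
Since $\sum_lG_l=0$, its monomial occurs with a coefficient of the opposite sign in some other $G_l$.
By the choice of $k$, this term of $G_l$ has degree at most that of $g_l$, so it is $g_l$.
Thus $g_l=-g_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Consider a relation whose terms are not all zero.
Substituting $A_e$ for $z_e$ in Proposition~\ref{prop:cancel} shows that two of its terms are $a$ and $-a$, with $a\neq0$.
Their sum is $a\,(1\boxplus(-1))=\HH$.
Let $b$ be any element of the sum of the other terms, with $b=0$ if there are none.
The total sum then contains $(-b)\boxplus b$, which contains $0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The triangulation enters the proofs of both theorems only through Corollary~\ref{cor:local}.
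They therefore hold for every matching field that satisfies the conclusion of that corollary.
Asking only for the sets $\sigma\subseteq Y$ gives the linkage property \cite{LS,SZ}, which is too weak by \cite[Example~3.14]{CLY}.

Celaya, Loho and Yuen conjecture in \cite[\S4.1]{CLY} that a matching field must be polyhedral if every sign matrix turns it into a chirotope.
Their conjecture would imply a positive answer to the following question, in which signs no longer appear.

\begin{question}
Is every matching field that satisfies the conclusion of Corollary~\ref{cor:local} polyhedral?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACGG}
X.~Allamigeon, Y.~Chen, S.~Gaubert, and X.~Goaoc, \emph{The number of tropical order types and coherent matching fields}, 2026, arXiv:2610.40622.

\bibitem{Anderson}
L.~Anderson, \emph{Vectors of matroids over tracts}, J. Combin. Theory Ser. A \textbf{161} (2019), 236--270.

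\bibitem{BB}
M.~Baker and N.~Bowler, \emph{Matroids over partial hyperstructures}, Adv. Math. \textbf{343} (2019), 821--863.

\bibitem{BLSWZ}
A.~Bj\"orner, M.~Las~Vergnas, B.~Sturmfels, N.~White, and G.~M. Ziegler, \emph{Oriented matroids}, Encyclopedia of Mathematics and its Applications, vol.~46, Cambridge University Press, 1993.

\bibitem{CLY}
M.~Celaya, G.~Loho, and C.~H. Yuen, \emph{Oriented matroids from triangulations of products of simplices}, 2020, arXiv:2005.01787.

\bibitem{CLYpatch}
M.~Celaya, G.~Loho, and C.~H. Yuen, \emph{Patchworking oriented matroids}, 2020, arXiv:2010.12018.

\bibitem{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos, \emph{Triangulations}, Algorithms and Computation in Mathematics, vol.~25, Springer, 2010.

\bibitem{FR}
A.~Fink and F.~Rinc\'on, \emph{Stiefel tropical linear spaces}, J. Combin. Theory Ser. A \textbf{135} (2015), 291--331.

\bibitem{Fulton}
W.~Fulton, \emph{Introduction to toric varieties}, Annals of Mathematics Studies, vol.~131, Princeton University Press, 1993.

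\bibitem{Hall}
P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem{HJS}
S.~Herrmann, M.~Joswig, and D.~E. Speyer, \emph{Dressians, tropical Grassmannians, and their rays}, Forum Math. \textbf{26} (2014), 1853--1881.

\bibitem{Kapranov}
M.~M. Kapranov, \emph{Chow quotients of Grassmannians. I}, I. M. Gelfand Seminar, Part 2, American Mathematical Society, 1993, pp.~29--110.

\bibitem{LS}
G.~Loho and B.~Smith, \emph{Matching fields and lattice points of simplices}, Adv. Math. \textbf{370} (2020), 107232.

\bibitem{Massouros}
Ch.~G. Massouros, \emph{Constructions of hyperfields}, Math. Balkanica (N.S.) \textbf{5} (1991), 250--257.

\bibitem{OY}
S.~Oh and H.~Yoo, \emph{Triangulations of $\Delta_{n-1}\times\Delta_{d-1}$ and matching ensembles}, 2013, arXiv:1311.6772.

\bibitem{Postnikov}
A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

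\bibitem{Rincon}
F.~Rinc\'on, \emph{Local tropical linear spaces}, Discrete Comput. Geom. \textbf{50} (2013), 700--713.

\bibitem{SZ}
B.~Sturmfels and A.~Zelevinsky, \emph{Maximal minors and their leading terms}, Adv. Math. \textbf{98} (1993), 65--112.

\end{thebibliography}

\end{document}
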